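\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{A Simple Partition Oracle with a Short Seed\\ for Bounded Degree Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph of degree at most $d$ that excludes a fixed minor. A \emph{partition oracle} gives local access to a partition of $G$ into small connected pieces with at most $\eps dn$ edges between them. Its calls agree with one another because they share a random seed. Kumar-Seshadhri-Stolman (FOCS 2021) built such an oracle with $\poly(d/\eps)$ queries. Kumar-Lahiri-Seshadhri (2026) reworked that analysis to show that a seed of $\poly(d/\eps)\cdot\log n$ bits suffices.

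We give a short proof of the latter theorem that assumes neither result. Our oracle compares random walk probabilities with pairwise independent thresholds. The only nontrivial results used in its analysis are the separator theorem and Pinsker's inequality. The seed has $O(\log n+\log(1/\eps))$ bits, and one further hash brings this down to $O(\log\log n+\log(1/\eps))$. We also give a short proof of the Kumar-Lahiri-Seshadhri lower bound, which rules out seeds of constant length when vertex labels come from a large universe.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms for planar and minor-free graphs begin with the separator theorems of Lipton-Tarjan and Alon-Seymour-Thomas~\cite{LT80,AST90}. Repeated separation shows that these graphs are \emph{hyperfinite}: if the degrees are at most $d$, then deleting $\eps dn$ edges can leave components of $O(\eps^{-2})$ vertices.

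A sublinear algorithm has no time to compute this decomposition. Hassidim-Kelner-Nguyen-Onak showed that it can still use one, through a \emph{partition oracle}~\cite{HKNO09}. Given a vertex, the oracle explores a constant number of nearby vertices and returns the piece containing it. Separate calls share nothing except a random seed. The seed is thus all that the oracle has to store, and in the original constructions its length was at least linear in $n$.

Kumar-Lahiri-Seshadhri (henceforth KLS) recently reduced this length to $O(\log n)$ for fixed $d$ and $\eps$~\cite{KLS26}. Their proof goes through the analysis of the Kumar-Seshadhri-Stolman (henceforth KSS) oracle~\cite{KSS21} under limited independence, and it imports the main structural theorem of that paper. We ask whether there is an oracle for which both the query bound and the seed bound can be seen directly.

\subsection{Main Result}\label{sec:result}

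We work in the bounded-degree model of Goldreich-Ron~\cite{GR02}, in the more general form introduced by KLS. The input $G=(V,E)$ has $n\ge 2$ vertices and degree at most $d$. Its vertices are distinct labels from $[N]$. The algorithm knows $n$, $N$ and $d$, but not the set $V$. A \emph{neighbor query} names a vertex of $G$ and an index $i\le d$, and returns the $i$th neighbor (or $\bot$). A \emph{label query} names an index $i\le n$, and returns the $i$th vertex in an arbitrary fixed ordering of $V$. The usual model is the case $N=n$.

\begin{definition}\label{def:oracle}
Let $\cP$ be a family of graphs of degree at most $d$. An \emph{$(\eps,T,r)$-partition oracle} for $\cP$ is a procedure that has query access to $G\in\cP$, is given a seed of $r$ bits and a vertex $v$, and outputs a set of vertices containing $v$. It uses no other randomness and satisfies the following.
\begin{enumerate}
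\item (Consistency) For every seed, the outputs over all $v\in V$ form a partition of $V$ into sets that induce connected subgraphs.
\item (Cut bound) For a uniformly random seed, with probability at least $2/3$, at most $\eps dn$ edges join different parts.
\item (Query complexity) Every call makes at most $T$ queries.
\end{enumerate}
\end{definition}

The main theorem of KLS gives $T=\poly(d/\eps)$ and $r=\poly(d/\eps)\cdot\log N$ for every proper minor-closed family. We prove it in the following stronger form. Throughout, $0<\eps\le 1/2$ (for larger $\eps$, the partition into singletons will do).

\begin{theorem}\label{thm:main}
Let $\cP$ consist of the graphs of degree at most $d$ in a proper minor-closed family. Then $\cP$ has an $\big(\eps,\ O(d^2\eps^{-55}),\ O(\log N+\log(1/\eps))\big)$-partition oracle, whose parts have $O(\eps^{-25})$ vertices. The implied constants depend only on the minor-closed family.
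\end{theorem}

We have not optimized the exponents. A standard hashing step shortens the seed further.

\begin{corollary}\label{cor:loglog}
Theorem~\ref{thm:main} also holds with seed length $O(\log\log N+\log(1/\eps))$.
\end{corollary}

KLS complement their upper bound by showing that the seed length must be $\omega_N(1)$, even for cycles. We reprove this as well.

\begin{theorem}\label{thm:lb}
Fix $\eps\le 0.49$ and integers $T\ge1$, $r\ge 0$. For all sufficiently large $N$, there is no $(\eps,T,r)$-partition oracle for the family of cycles with labels in $[N]$.
\end{theorem}

\subsection{Main Ideas and Challenges}\label{sec:ideas}

{\bf Upper bound:} The KSS oracle removes low conductance clusters one after another. A late cluster may lie mostly inside earlier ones, and then it cuts edges while making little progress. KSS control this with phases, cluster sizes that are re-estimated in each phase, and a charging argument. KLS must carry all of these through under limited independence.

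We do not form clusters in sequence. Instead, we give each vertex $v$ a probability distribution $p_v$, a rounded version of the distribution of an $\ell$-step lazy random walk from $v$. This involves no randomness. Two observations then finish the proof.

First, \emph{adjacent vertices have nearly the same distribution, on average}. Suppose for a moment that all components have at most $k$ vertices. Each step of the walk averages the distributions of neighbors, and averaging distributions that are far apart increases entropy. The entropy never exceeds $\ln k$, so after $\ell$ steps the typical distance across an edge is $O(\sqrt{(\ln k)/\ell})$. A minor-free graph has such components after $O(dn/\sqrt k)$ edges are deleted, and walks of length $\ell\ll\sqrt k$ rarely notice the deletion. Any $\ell$ well between $\ln k$ and $\sqrt k$ therefore works.

Second, \emph{close distributions can be rounded with pairwise independence}. Give each vertex $w$ a small random threshold, and let the \emph{signature} of $v$ be the set of $w$ at which $p_v$ exceeds the threshold. Keep an edge if its endpoints have the same nonempty signature. A union bound shows that close distributions rarely give different signatures, and Chebyshev's inequality shows that a signature is rarely empty. The cut bound follows by linearity of expectation, so we never need concentration over the whole graph.

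\medskip\noindent
{\bf Lower bound:} As in KLS, Ramsey's theorem supplies labels that the oracle cannot tell apart. The obstacle is that label queries can jump anywhere in the cycle, which KLS handle with canonical decision trees and comparison-based functions. We use the freedom to order $V$, and send all label queries into one short reserved path. A single application of Ramsey's theorem is then enough.

A gap remains between the two bounds.

\begin{problem}
For fixed $d$, $\eps$ and query bound, how does the optimal seed length grow with $N$? It lies between $\omega(1)$ and $O(\log\log N)$.
\end{problem}

\subsection{Related Work}\label{sec:related}

The first partition oracle had query complexity exponential in $\poly(d/\eps)$~\cite{HKNO09}. Levi-Ron made it quasi-polynomial~\cite{LR15}, and KSS made it polynomial~\cite{KSS21}. Limited independence was used to save space in local computation algorithms by Alon-Rubinfeld-Vardi-Xie~\cite{ARVX12}. We take two ideas from the work of Kumar, Seshadhri and Stolman. One is to compare walks in $G$ with walks in a hyperfinite decomposition that appears only in the analysis~\cite{KSS19}. The other is to use truncated diffusions, which go back to Spielman-Teng~\cite{ST04}, and to bound by symmetry the number of diffusions that reach a given vertex~\cite{KSS21}.

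The link between slow entropy growth and the closeness of walks from neighboring vertices is classical. It comes from the entropy method of Kaimanovich-Vershik~\cite{KV83}, and a quantitative version is due to Benjamini, Duminil-Copin, Kozma and Yadin~\cite{BDKY15}. Claim~\ref{clm:entropy} is a finite form of that argument. Fei-Rubinfeld recently used the entropy of walks to analyze bipartiteness testing~\cite{FR26}. Distributions that vary slowly along edges are also the subject of Property~A, whose relation to hyperfiniteness was studied by Elek~\cite{Elek20}.

Our rounding is a form of correlated sampling~\cite{Broder97,KT02}. The closest construction we know is that of Yoshida~\cite[Section 8]{Yoshida26}. He partitions an arbitrary bounded-degree graph by comparing walk probabilities with shared independent thresholds, repeating the trial until some target qualifies. The cost of his oracle grows with the size of the graph, and its purpose is to supply paths between vertices of the same part. We use one trial and compare the entire sets of qualifying targets, for which pairwise independence suffices. The contribution of this paper is to combine these ingredients into a direct proof of Theorem~\ref{thm:main}.

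The Ramsey approach to Theorem~\ref{thm:lb} is due to KLS, who build on~\cite{Fischer04,CS13}. Similar arguments on cycles appear in distributed computing~\cite{CHW08}.

\section{The Lower Bound}\label{sec:lb}

This section is independent of the upper bound. We begin by noting that an oracle cannot guess labels.

\begin{observation}\label{obs:guess}
If $N>n$, a partition oracle for cycles only queries or outputs labels that it has already received, as its input or as an answer. In particular, its parts have at most $T+1$ vertices.
\end{observation}

\begin{proof}
Consider the first time a run uses a label $x$ that it has not received. It must be that $x\in V$. Relabel this vertex with a label outside $V$. The run is unchanged up to that time, but now $x$ is not a vertex.
\end{proof}

\begin{fact}[Ramsey's theorem~\cite{Ramsey30}]\label{fact:ramsey}
For all positive integers $t,c,j$, every $c$-coloring of the $t$-subsets of a sufficiently large finite set has a $j$-subset whose $t$-subsets all have the same color.
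\end{fact}

Cycles have $d=2$, so the cut bound allows $2\eps n\le 0.98n$ edges. Theorem~\ref{thm:lb} is therefore a consequence of the next statement.

\begin{theorem}\label{thm:lb2}
Let $n\ge 500\,T2^r$, and let $N$ be sufficiently large in terms of $n,T,r$. For every consistent $T$-query oracle for $n$-cycles with an $r$-bit seed, there is an input on which every seed cuts at least $0.99n$ edges.
\end{theorem}

\begin{proof}
Put $s=T2^r$ and $L=s+2T$. In all our cycles, the first neighbor of a vertex is its predecessor, the second is its successor, and $1,2,\ldots,L$ is a path.

A \emph{window} is a set $W$ of $2T+1$ labels larger than $L$. Given $W$, take any $n$-cycle in which $W$, in increasing order, is also a path. Run the oracle on the middle vertex of $W$ with each of the $2^r$ seeds in turn. Fix the ordering of $V$ as these runs proceed: the $j$th distinct index named in a label query is assigned to the vertex $T+j$. There are at most $s$ such indices. By Observation~\ref{obs:guess}, every neighbor query is made within distance $T-1$ of the middle of $W$ or of one of $T+1,\ldots,T+s$. Hence the runs stay in the two paths, and depend only on $W$.

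Color $W$ by the list of these indices, together with the set of seeds whose output contains the successor of the middle vertex. The number of colors is bounded independently of $N$. By Fact~\ref{fact:ramsey}, there is a set $X$ of $n-L$ labels larger than $L$, all of whose windows have the same color.

The hard input is the cycle that visits $1,\ldots,L$ and then $X$ in increasing order. Order $V$ so that the $j$th index of the common list is assigned to $T+j$. Call $v\in X$ \emph{inner} if it is not among the $T$ smallest or $T$ largest elements of $X$. There are $n-s-4T\ge 0.99n$ inner vertices. The runs on an inner vertex are exactly the runs above for the window centered at it. So for each seed, either every inner vertex is in the same part as its successor, or none is. The first case gives a part with more than $T+1$ vertices, which is impossible. In the second case, at least $0.99n$ edges are cut.
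\end{proof}

\section{Partition Oracle in the Pairwise Independent Framework}\label{sec:oracle}

We now describe the oracle of Theorem~\ref{thm:main}. A proper minor-closed family excludes some complete graph $K_h$, so we fix $h$ and assume that $G$ has no $K_h$ minor.

\subsection*{Rounded Diffusion and Key Parameters}

The oracle has three parameters.
\begin{itemize}
\item[] $\beta$, the largest power of two that is at most $\eps/(2^{10}h^3)$: the range of the thresholds.
\item[] $\ell=\beta^{-5}$: the length of the walks.
\item[] $\rho=\beta^{25}$: the rounding unit.
\end{itemize}
Let $M$ be the lazy random walk matrix of $G$. It has $M(u,v)=1/(2d)$ for each edge $uv$, $M(v,v)=1-\deg(v)/(2d)$, and zeros elsewhere. It is symmetric and doubly stochastic. Vectors are rows, and $\one_v$ is the unit vector at $v$.

\begin{definition}[Rounded diffusion]\label{def:diffusion}
Fix $v\in V$. Let $x_0=\one_v$, and obtain $x_{t+1}$ by rounding each entry of $x_tM$ down to a multiple of $\rho$. After $\ell$ steps, return the lost mass to $v$:
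\[
p_v=x_\ell+(1-\|x_\ell\|_1)\one_v .
\]
\end{definition}

Thus $p_v$ is a probability vector whose entries are multiples of $\rho$.

\begin{claim}\label{clm:diffusion}
The rounded diffusions have the following properties.
\begin{enumerate}
\item[(a)] For all $v,w$, we have $p_v(w)\ge M^\ell(v,w)-\ell\rho$.
\item[(b)] For each $w$, at most $1+1/\rho$ vertices $v$ have $p_v(w)>0$.
\item[(c)] Each $p_v$ can be computed with $d\ell/\rho$ neighbor queries.
\end{enumerate}
\end{claim}

\begin{proof}
Multiplying by $M$ replaces each entry of a vector by an average of its entries, and rounding loses less than $\rho$ per entry. By induction, all entries of $\one_vM^t-x_t$ lie in $[0,t\rho]$. This gives (a). It also shows that if $v\ne w$ and $p_v(w)>0$, then $M^\ell(v,w)\ge\rho$. Column $w$ of $M^\ell$ sums to $1$, which gives (b). For (c), each $x_t$ has at most $1/\rho$ nonzero entries, and one step needs only their adjacency lists.
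\end{proof}

\subsection*{The Algorithm and Its Randomness}

The seed is used only to choose a threshold $\tau(w)$ for each label $w$. Let $m=\max\{\lceil\log_2N\rceil,\ \log_2(\beta/\rho)\}$, and regard the labels as distinct elements of the field $\FF_{2^m}$. The seed is a pair $(a,b)\in\FF_{2^m}^2$. Read the first $\log_2(\beta/\rho)$ bits of $aw+b$ as an integer, and let $\tau(w)$ be $\rho$ times this integer. For $w\ne w'$, the map $(a,b)\mapsto(aw+b,\,aw'+b)$ is a bijection. So the thresholds are pairwise independent, and each is uniform on $\{0,\rho,\ldots,\beta-\rho\}$.

\begin{definition}\label{def:signature}
The \emph{signature} of $v$ is $S_v=\{w: p_v(w)>\tau(w)\}$. An edge $uv$ is \emph{kept} if $S_u=S_v\ne\emptyset$.
\end{definition}

The partition consists of the connected components of the graph on $V$ formed by the kept edges. Since $S_v$ lies in the support of $p_v$, it can be computed from $p_v$ and the seed.

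\begin{center}
\fbox{\begin{minipage}{0.86\textwidth}
{\tt findPart}$(v)$
\begin{enumerate}
\item Run a breadth-first search from $v$ along kept edges. To decide whether an edge is kept, compute the rounded diffusions and signatures of its two endpoints.
\item Output the set of vertices reached.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Two Core Theorems}\label{sec:core}

The cut bound rests on two statements. The first concerns only the graph, and the second concerns only the thresholds.

\begin{theorem}\label{thm:smooth}
$\displaystyle\sum_{uv\in E}\|p_u-p_v\|_1\le\beta^2dn/2$.
\end{theorem}

\begin{theorem}\label{thm:round}
For every edge $uv$, $\ \Pr[uv\text{ is not kept}]\le\|p_u-p_v\|_1/\beta+\beta$.
\end{theorem}

\subsection{Standard Tools}\label{sec:tools}

\begin{fact}[Separator theorem~\cite{AST90}]\label{fact:sep}
A $K_h$-minor-free graph on $j$ vertices has a set of at most $h^{3/2}\sqrt j$ vertices whose removal leaves components with at most $2j/3$ vertices.
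\end{fact}

We recall the usual derivation of hyperfiniteness~\cite{LT80,AST90}.

\begin{corollary}\label{cor:hyper}
For every $k\ge1$, one can delete at most $6h^{3/2}dn/\sqrt k$ edges from $G$ so that all components have at most $k$ vertices.
\end{corollary}

\begin{proof}
While some component has $j>k$ vertices, remove a separator from it and charge $h^{3/2}/\sqrt j$ to each of its $j$ vertices. The successive values of $j$ for a given vertex exceed $k$ and shrink by a factor of at least $3/2$. So its total charge is at most $h^{3/2}k^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le 6h^{3/2}/\sqrt k$. Now delete the edges incident to the removed vertices.
\end{proof}

For probability vectors, write $H(\mu)=-\sum_w\mu(w)\ln\mu(w)$ and $\KL(\mu\|\pi)=\sum_w\mu(w)\ln(\mu(w)/\pi(w))$. The entropy $H$ is concave, and $0\le H(\mu)\le\ln k$ if $\mu$ has at most $k$ nonzero entries. Pinsker's inequality states that $\KL(\mu\|\pi)\ge\frac12\|\mu-\pi\|_1^2$ (see~\cite{CT06}). Applying it with $\pi=(\mu+\nu)/2$ gives
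\begin{equation}\label{eq:pinsker}
H\Big(\frac{\mu+\nu}2\Big)-\frac{H(\mu)+H(\nu)}2=\frac{\KL(\mu\|\pi)+\KL(\nu\|\pi)}2\ge\frac{\|\mu-\nu\|_1^2}8 .
\end{equation}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Set $k=\beta^{-17}$ and $\delta=\beta^8$. Since $\beta\le1/(36h^3)$, Corollary~\ref{cor:hyper} gives a set $R$ of at most $\delta dn$ edges such that the components of $G-R$ have at most $k$ vertices. The oracle never needs to find $R$. Let $Q$ be the lazy random walk matrix of $G-R$, with the same value of $d$. Let $q_v^t$ be row $v$ of $Q^t$, and put $q_v=q_v^\ell$. Each $q_v^t$ has at most $k$ nonzero entries.

We need two claims: the $q_v$ vary slowly along edges, and they are close to the $p_v$.

\begin{claim}\label{clm:entropy}
$\displaystyle\sum_{uv\in E\setminus R}\|q_u-q_v\|_1\le dn\sqrt{2(\ln k)/\ell}$.
\end{claim}

\begin{claim}\label{clm:compare}
$\displaystyle\sum_{v\in V}\|p_v-q_v\|_1\le2\ell(\delta+k\rho)n$.
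\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
An edge of $R$ contributes at most $2$. For any other edge, use the triangle inequality through $q_u$ and $q_v$. Each vertex lies on at most $d$ edges, so the claims give
\[
\frac1{dn}\sum_{uv\in E}\|p_u-p_v\|_1\le2\delta+\sqrt{\frac{2\ln k}{\ell}}+2\ell(\delta+k\rho)
=\beta^2\Big(2\beta^6+\sqrt{34\beta\ln(1/\beta)}+4\beta\Big).
\]
The expression in parentheses is less than $1/2$ for $\beta\le2^{-10}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:entropy}]
Define
\[
\Phi_t=\sum_{v\in V}H(q_v^t),\qquad D_t=\sum_{uv\in E\setminus R}\|q_u^t-q_v^t\|_1^2 .
\]
List the neighbors of $v$ in $G-R$, and pad the list with copies of $v$ to get $v_1,\ldots,v_d$. The identity $Q^{t+1}=QQ^t$ says that $q_v^{t+1}=\frac1d\sum_{i=1}^d\frac12(q_v^t+q_{v_i}^t)$. By concavity and~\eqref{eq:pinsker},
\[
H(q_v^{t+1})\ge\frac1d\sum_{i=1}^d\left(\frac{H(q_v^t)+H(q_{v_i}^t)}2+\frac{\|q_v^t-q_{v_i}^t\|_1^2}8\right).
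\]
Sum over $v$. Every vertex occurs $d$ times in the padded lists, and every edge is counted twice, so $\Phi_{t+1}\ge\Phi_t+D_t/(4d)$.

The sequence $D_t$ is nonincreasing, because $q_u^{t+1}-q_v^{t+1}=(q_u^t-q_v^t)Q$ and a stochastic matrix does not increase the $\ell_1$ norm. Hence
\[
\ell D_\ell\le\sum_{t=0}^{\ell-1}D_t\le4d(\Phi_\ell-\Phi_0)\le4dn\ln k .
\]
There are at most $dn/2$ edges, so Cauchy-Schwarz bounds the sum in the claim by $\sqrt{(dn/2)D_\ell}\le dn\sqrt{2(\ln k)/\ell}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:compare}]
For a matrix $A$, let $\|A\|$ be the sum of the absolute values of its entries. This does not increase when $A$ is multiplied on either side by a doubly stochastic matrix. Deleting an edge changes four entries of the walk matrix by $1/(2d)$ each, so $\|M-Q\|\le2\delta n$. Therefore
\[
\|M^\ell-Q^\ell\|=\Big\|\sum_{t=0}^{\ell-1}M^t(M-Q)Q^{\ell-1-t}\Big\|\le2\ell\delta n .
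\]
Any two probability vectors satisfy $\|\mu-\nu\|_1=2\sum_w(\mu(w)-\nu(w))_+$, where $y_+=\max\{y,0\}$. Apply this to $q_v$ and $p_v$. Only the at most $k$ vertices with $q_v(w)>0$ contribute, so Claim~\ref{clm:diffusion}(a) gives
\[
\|q_v-p_v\|_1\le2\sum_w\big(q_v(w)-M^\ell(v,w)\big)_++2k\ell\rho=\|q_v-\one_vM^\ell\|_1+2k\ell\rho .
\]
Summing over $v$ yields $\|Q^\ell-M^\ell\|+2k\ell\rho n\le2\ell(\delta+k\rho)n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

\begin{proof}
If $uv$ is not kept, then $S_u\ne S_v$ or $S_u=\emptyset$. We bound the two probabilities separately.

A vertex $w$ lies in exactly one of $S_u$ and $S_v$ only if $\tau(w)$ falls in the half-open interval between $p_u(w)$ and $p_v(w)$. Both endpoints are multiples of $\rho$, so this has probability at most $|p_u(w)-p_v(w)|/\beta$. A union bound over $w$ gives $\Pr[S_u\ne S_v]\le\|p_u-p_v\|_1/\beta$.

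If $p_u(w)\ge\beta$ for some $w$, then $S_u$ is never empty. Otherwise $\Pr[w\in S_u]=p_u(w)/\beta$ for every $w$. Then $|S_u|$ is a sum of pairwise independent indicators with mean $1/\beta$, so its variance is at most $1/\beta$. By Chebyshev's inequality, $\Pr[S_u=\emptyset]\le\beta$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:loglog}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the requirements of Definition~\ref{def:oracle} for {\tt findPart}.

\emph{Consistency.} The set of kept edges is determined by $G$ and the seed, and {\tt findPart}$(v)$ returns the component of $v$ in the graph they form.

\emph{Cut bound.} An edge between different parts is not kept. By Theorems~\ref{thm:smooth} and~\ref{thm:round}, the expected number of such edges is at most
\[
\frac1\beta\cdot\frac{\beta^2dn}2+\beta|E|\le\beta dn .
\]
By Markov's inequality, their number exceeds $\eps dn$ with probability at most $\beta/\eps<1/3$.

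\emph{Query complexity.} In a part with more than one vertex, all vertices have the same nonempty signature. If $w$ belongs to this signature, then $p_v(w)>0$ for every $v$ in the part. By Claim~\ref{clm:diffusion}(b), the part has at most $1+1/\rho=O(\eps^{-25})$ vertices. The search computes diffusions only for these vertices and their neighbors. By Claim~\ref{clm:diffusion}(c), it makes $O(d^2\ell/\rho^2)=O(d^2\eps^{-55})$ queries.

\emph{Seed length.} The seed has $2m=O(\log N+\log(1/\eps))$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loglog}]
We first shorten the labels by polynomial fingerprinting. Let $\lambda=\lceil\log_2N\rceil$, and encode the labels $w$ as distinct polynomials $f_w$ over $\FF_2$ of degree less than $\lambda$. Now take $m=\lceil\log_2(\lambda/(\beta\rho^2))\rceil$, which is at least $\log_2(\beta/\rho)$. The seed is $(a,b,z)\in\FF_{2^m}^3$, and $\tau(w)$ is read from $af_w(z)+b$ in place of $aw+b$.

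Each threshold is still uniform, so the bound on $\Pr[S_u\ne S_v]$ is unchanged. Two distinct labels satisfy $f_w(z)=f_{w'}(z)$ with probability at most $\lambda/2^m\le\beta\rho^2$. The support of $p_u$ has at most $1/\rho$ elements, so with probability at least $1-\beta$ it contains no such pair. Conditioned on any $z$ for which it contains none, the thresholds on this support are uniform and pairwise independent. The Chebyshev bound then applies, and so $\Pr[S_u=\emptyset]\le2\beta$ overall.

The expected number of cut edges is now at most $3\beta dn/2$, which still gives the cut bound. Consistency and the query bound hold for any choice of nonnegative thresholds. The seed has $3m=O(\log\log N+\log(1/\eps))$ bits.
\end{proof}

\end{document}
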